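# Thresholds for the Typicality of Contextuality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an experiment has a classical explanation can be decided by asking for a generalized-noncontextual model. Numerical work has shown that random qubit experiments rarely have one. Here we prove how large a random experiment in dimension $d$ must be for this to happen. For $n$ Haar-random states and $m$ binary measurements with a Haar-random rank-one effect, we find a sharp transition at $m=d$, provided $n\gg d^2$ is subexponential in $d$. The robustness of contextuality then converges to $\max\{0,1-d/m\}$. Order $d$ measurements still suffice with $(1+\varepsilon)d^2$ states. With $d^2+1$ states, the fewest possible, order $d^2$ measurements are necessary and sufficient. For random mixed states and POVMs, the required number of measurements is of order $d^2$, up to a logarithm. Finally, in every dimension, order $d^2$ random pure states and effects tolerate nearly as much depolarizing noise as the whole of quantum theory.

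## I. Introduction

Some prepare-and-measure experiments cannot be reproduced by any ontological model that represents indistinguishable procedures identically. This property, generalized contextuality [1], is equivalent to the failure of simplex embeddability [2] and can be tested by a linear program [3]. It also underlies quantum advantages in multiplexing and state discrimination [4, 5].

Rossi *et al.* [6] asked how likely contextuality is when $n$ states and $m$ binary measurements in dimension $d$ are drawn at random. They call this probability the *typicality* $t_{(n,m,d)}$. For qubits they found numerically that it exceeds 99% at modest $n$ and $m$. For general $d$, building on Ref. [7], they showed that it vanishes for $n\le d^2$. They also argued that it tends to one when either of $n,m$ tends to infinity and the other exceeds $d^2$.

These limits do not say how many procedures are needed, and we know of no later work that does. The obvious strategy of approximating the state space by a polytope requires exponentially many vertices [8]. We therefore ask:

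**Question 1.** How many random pure states and effects make contextuality typical in dimension $d$?

**Question 2.** How do these numbers change for mixed states and unsharp measurements?

**Question 3.** How much noise does typical contextuality withstand?

### A. Preliminaries

A scenario consists of states $\rho_1,\dots,\rho_n$ on $\mathbb C^d$, $d\ge2$, and measurements $\{E_j,\mathbb 1-E_j\}$, $j=1,\dots,m$. As in Ref. [6], the operational equivalences are the linear relations among these operators. Write
$$\tilde X=X-\tfrac{\operatorname{tr}X}{d}\mathbb 1,\qquad \mathcal D_\eta(X)=\eta X+(1-\eta)\tfrac{\operatorname{tr}X}{d}\mathbb 1 .$$

A noncontextual model *at visibility* $\eta\in[0,1]$ is a finite family of pairs of Hermitian operators $(F_\lambda,\sigma_\lambda)$ satisfying [2, 3]
$$\operatorname{tr}F_\lambda\rho_i\ge0,\qquad \operatorname{tr}\sigma_\lambda=1,\qquad 0\le\operatorname{tr}\sigma_\lambda E_j\le1, \tag{1}$$
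$$\operatorname{tr}[E\,\mathcal D_\eta(\rho_i)]=\sum_\lambda\operatorname{tr}(F_\lambda\rho_i)\operatorname{tr}(\sigma_\lambda E),\qquad E\in\{\mathbb 1,E_1,\dots,E_m\}. \tag{2}$$
Neither $F_\lambda$ nor $\sigma_\lambda$ need be positive semidefinite.

Let $v$ be the largest $\eta$ for which a model exists. The *robustness of contextuality* is $r=1-v$, and $t_{(n,m,d)}=\Pr(r>0)$. Discarding states or measurements cannot increase $r$.

We use the two ensembles of Ref. [6], with all draws independent.

- **Pure ensemble** (the default). The $\rho_i$ and $E_j=P_j$ are Haar-random rank-one projectors.
- **Mixed ensemble.** A state is $W/\operatorname{tr}W$ and an effect is $(W+W')^{-1/2}W(W+W')^{-1/2}$. Here $W,W'$ are independent copies of $GG^\dagger$, with $G$ a $d\times d$ complex Ginibre matrix.

Almost surely, any $d^2$ of the states are linearly independent, and so are $\mathbb 1$ and any $d^2-1$ of the effects $E_j$.

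### B. Methods

To prove noncontextuality we construct models explicitly. To prove contextuality we show that an operator which is nonnegative on order $d^2$ random states nearly obeys the bound $\|F\|_2\le\operatorname{tr}F$ valid for positive operators. This turns out to be enough to contradict Eq. (2).

The general principle, that a random polytope contains the deep points of its distribution, is known [9, 10]. We use it through the $\varepsilon$-net theorem [11] and combine it with a moment inequality that has the sharp leading constant. The failure probability is
$$\Phi(N,\delta)=2\,(2eN/d^2)^{d^2}\,2^{-\delta N/2},$$
which is at most $2^{-\delta N/4}$ once $N/d^2$ exceeds a constant depending only on $\delta$.

Throughout, $C,c>0$ are constants that never depend on $n$, $m$ or $d$. All proofs are in the appendices.

## II. Thresholds for typicality

### A. The role of the numbers of states and measurements

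Our main result locates the transition and gives the robustness on both sides of it.

**Theorem 1 (Transition at $m=d$).** *For every $\varepsilon\in(0,\frac12)$ there are $C,c$ such that, whenever $Cd^2\le n\le e^{cd}$:*

*(a) if $m\le(1-\varepsilon)d$, then $t_{(n,m,d)}\le Ce^{-cd}$;*

*(b) if $m\ge(1+\varepsilon)d$, then $t_{(n,m,d)}\ge1-Ce^{-cd}$;*

*(c) for each $m\geq1$, with probability at least $1-Ce^{-cd}$,*
$$\left|\,r-\max\{0,\,1-d/m\}\,\right|\le\varepsilon .$$

Contextuality thus appears when the measurements span only a fraction of about $1/d$ of the operator space. In particular, the assertion in Appendix D of Ref. [6] that typicality vanishes for $m\le d^2/2$ does not hold.

The number of states can be brought almost down to the barrier $n=d^2$ at the cost of a constant factor in $m$.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there are $C,c$ such that, if $n\ge(1+\varepsilon)d^2$ and $m\ge Cd$, then $r\ge1-\varepsilon$ with probability at least $1-Ce^{-cd}$.*

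The leading constant in $n$ is optimal by Ref. [6], and the order of $m$ is optimal by Theorem 1(a). Immediately above the barrier, the required number of measurements has a different order.

**Theorem 3 (Fewest possible states).**

*(a) Let $n>d^2$, $m\ge d^2$ and $0<\gamma\le\frac12$. Then*
$$\Pr(r\ge\gamma^2/8)\ \ge\ 1-d^4\gamma^{d-1}-\Phi(m,\gamma/20).$$

*(b) If $n=d^2+1$ and $m<d^2$, then $t_{(n,m,d)}\le Ce^{-c\sqrt d}$, with universal $C,c$.*

Take $\gamma=\frac12$ and $m\ge Cd^2$ in (a). The typicality then jumps from exactly $0$ at $n=d^2$ to at least $1-Ce^{-cd}$ when a single state is added.

For fixed $d$ and $n>d^2$, taking $\gamma$ to be a large multiple of $(\ln m)/m$ gives
$$1-t_{(n,m,d)}=O\big((m^{-1}\ln m)^{d-1}\big).$$
This supplies a rate for the limit $m\to\infty$ of Ref. [6]. The derivation there uses an expression $t=1-p^m$, but the convergence cannot be exponential:

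**Proposition 4.** *For all $n,m,d$, one has $1-t_{(n,m,d)}\ge\frac12(8m^2d^6)^{-(d-1)(n-1)}$.*

### B. The role of purity and sharpness

For the mixed ensemble, Ref. [6] observed a slower growth of typicality and expected it to approach one. We prove this in every dimension and quantify the slowdown.

**Theorem 5 (Mixed ensemble).**

*(a) For $n,m\ge d^2$,*
$$\Pr(r\ge0.03)\ge1-\Phi(n,\tfrac1{500})-\Phi(m,\tfrac1{500}).$$

*(b) For every $k\ge1$ there are $C,c$ such that $t_{(n,m,d)}\le Ce^{-c\sqrt d}$ whenever $n\le d^k$ and $m\le cd^2/\ln d$.*

Order $d^2$ states therefore still suffice. With polynomially many states, however, the required number of measurements rises from order $d$ to between $d^2/\ln d$ and $d^2$ in order.

### C. Comparison to typicality of incompatibility

Incompatible measurements reveal contextuality when all states are available [12]. Bluhm, Lancien and Nechita [13] showed that several families of random measurements are almost maximally incompatible. Our Eq. (6) below follows the pattern of the incompatibility witnesses used there, pairing a hypothetical joint measurement with sums of effects.

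The difference is that our joint measurement need only be nonnegative on the sampled states, and this changes the answer. Two random rank-one projectors almost surely fail to commute, so incompatibility is typical from $m=2$ onward. By Theorem 1(a), even $e^{cd}$ random states typically reveal no contextuality with $(1-\varepsilon)d$ such measurements.

## III. Application to noisy experiments

No scenario has $r>d/(d+1)$, because at that noise level the depolarizing channel is entanglement breaking. Marvian [14] showed that this value is attained when all states and measurements are available. A random pure scenario of quadratic size comes arbitrarily close to it.

**Theorem 6.** *Let $n,m\ge d^2$ and $0<\delta\le\frac1{25}$. With probability at least $1-\Phi(n,\delta)-\Phi(m,\delta)$,*
$$\frac1{d+1}\ \le\ 1-r\ \le\ \frac{1+10\delta}{d+1}.$$

This includes qubits. In every dimension, once $n,m\ge Cd^2$ with $C$ depending only on $\delta$, nearly maximal robustness fails only with probability exponentially small in $\min\{n,m\}$.

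## IV. Conclusions

The number of measurements at which contextuality becomes typical, as $d\to\infty$, is as follows.

| Ensemble | Number of states | Threshold in $m$ |
|---|---|---|
| Either | $n\le d^2$ | never contextual [6] |
| Pure | $n=d^2+1$ | $\Theta(d^2)$ |
| Pure | $n=\lceil(1+\varepsilon)d^2\rceil$ | $\Theta(d)$ |
| Pure | $d^2\ll n\le e^{o(d)}$ | $(1+o(1))\,d$ |
| Mixed | $Cd^2\le n\le d^{O(1)}$ | between $cd^2/\ln d$ and $Cd^2$ |

Our constants are large, so these bounds do not certify the small qubit values found numerically in Ref. [6]. They also concern robustness rather than the advantage in a specific task. Two problems left open are the crossover for $1<n-d^2\ll d^2$ and the logarithmic gap in Theorem 5.

## Appendix A: Operators that are nonnegative on a sample

We use three standard facts about a real log-concave random variable $Y$ [15]. Its distribution function is log-concave. It satisfies $\Pr(Y\le\mathbb EY)\ge1/e$. Its tails obey $\Pr(Y^2>u^2\,\mathbb EY^2)\le Ce^{-cu}$. Affine functions of a uniform point in a convex body, or of independent exponential variables, are log-concave.

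Call a sample $X_1,\dots,X_N$ of a random Hermitian matrix $X$ *$\delta$-representative* if every Hermitian $F$ with $\operatorname{tr}FX_i\ge0$ for all $i$ satisfies $\Pr(\operatorname{tr}FX<0)\le\delta$.

**Lemma A1.** *An independent sample of size $N\ge d^2$ is $\delta$-representative with probability at least $1-\Phi(N,\delta)$.*

*Proof.* Consider a class of sets of VC dimension at most $D$, and let $N\ge\max\{D,8/\delta\}$. The $\varepsilon$-net theorem [11] states that the sample misses some member of measure greater than $\delta$ with probability at most $2(2eN/D)^D2^{-\delta N/2}$. The homogeneous half-spaces $\{X:\operatorname{tr}FX<0\}$ have VC dimension $d^2$. If $N<8/\delta$, then $\Phi>1$ and there is nothing to prove. ∎

**Lemma A2.** *Let $Y$ be an affine function of a uniform point in a convex body of dimension $D\ge1$, with $\Pr(Y<0)\le\delta$ and $0<\delta\le\frac1{25}$. Then $\mathbb EY\ge0$ and*
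$$\operatorname{Var}Y\le(1+10\delta)\frac D{D+2}(\mathbb EY)^2 .$$
*If the body is centrally symmetric, then also $\operatorname{Var}Y\le\frac13(1+15\delta)(\mathbb EY)^2$.*

*Proof.* Assume $Y$ is not constant. Subtracting a nonnegative constant lowers the mean and preserves the variance, so we may assume $\Pr(Y<0)=\delta$. Let $a=\mathbb EY$ and let $H$ be the distribution function of $Y$.

Since $H(a)\ge e^{-1}$ and $H(0)=\delta<e^{-3}$, we have $a>0$. Concavity of $\ln H$ gives $H(-u)\le\delta e^{-2u/a}$ for $u\ge0$. The negative part of $Y$ therefore satisfies
$$\mathbb EY_-\le\delta a/2,\qquad \mathbb EY_-^2\le\delta a^2/2 .$$

Berwald's inequality [16] states that a nonnegative concave function $f$ on a $D$-dimensional convex body satisfies $\mathbb Ef^2\le\kappa(\mathbb Ef)^2$ under the uniform measure, where $\kappa=2(D+1)/(D+2)$. Applied on the body $\{Y\ge0\}$, it gives
$$\mathbb EY_+^2\le\frac{\kappa(\mathbb EY_+)^2}{1-\delta}\le\kappa a^2\frac{(1+\delta/2)^2}{1-\delta}\le\kappa a^2(1+2.1\delta).$$
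Using $\kappa\ge\frac43$,
$$\operatorname{Var}Y/a^2\le\kappa-1+(2.1\kappa+0.5)\delta\le(\kappa-1)(1+10\delta),$$
and $\kappa-1=D/(D+2)$.

In the symmetric case $|Y-a|$ has a nonincreasing density, so the event $|Y-a|\le a$ contributes at most $a^2/3$ to the variance. Its complement contributes $2\,\mathbb E[(a+Y_-)^2;\,Y<0]\le5\delta a^2$. ∎

**Lemma A3.** *Let $P$ be a Haar-random rank-one projector, and suppose $\Pr(\operatorname{tr}FP<0)\le\delta$ with $0<\delta\le\frac1{25}$.*

*(a) We have $\operatorname{tr}F\ge0$ and $\|\tilde F\|_2^2\le(1+10\delta)(1-\frac1d)(\operatorname{tr}F)^2$. In particular, $\|F\|_2\le\sqrt2\operatorname{tr}F$.*

*(b) Suppose also that $\delta<e^{-1}(1-e^{-\zeta})^s$, with $\zeta\in(0,1)$. Then any sum $T$ of at most $s$ positive eigenvalues of $F$ obeys $(1-\zeta)T\le\operatorname{tr}F$.*

*Proof.* Let $f_\ell$ be the eigenvalues of $F$. Then $\operatorname{tr}FP$ is distributed as $\sum_\ell f_\ell Z_\ell/\sum_\ell Z_\ell$, with $Z_1,\dots,Z_d$ independent standard exponentials. This is a linear function of a uniform point in a $(d-1)$-simplex. Its mean is $\operatorname{tr}F/d$ and its variance is $\|\tilde F\|_2^2/(d(d+1))$, so Lemma A2 gives (a).

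For (b), suppose $\operatorname{tr}F<(1-\zeta)T$. With probability at least $(1-e^{-\zeta})^s$, the $Z_\ell$ of the selected eigenvalues are all below $\zeta$. They then contribute less than $\zeta T$ to $\sum_\ell f_\ell Z_\ell$. Independently, with probability at least $1/e$, the sum of the other terms is at most its mean $\operatorname{tr}F-T<-\zeta T$. Hence $\Pr(\operatorname{tr}FP<0)>\delta$, a contradiction. ∎

## Appendix B: Properties of the ensembles

From here on, "w.h.p." means with probability at least $1-Ce^{-cd}$, with constants depending only on the parameters held fixed. Enlarging $C$ allows us to assume that $d$ is large in such statements.

### 1. Pure states and effects

The overlap $x$ of a Haar-random projector with a fixed pure state satisfies $\Pr(x>\theta)=(1-\theta)^{d-1}$ and $\mathbb Ex^l\le l!/d^l$. Hence $\mathbb Ee^{zdx}\le(1-z)^{-1}$ for $0\le z<1$. By convexity, the same bound holds for $x=\operatorname{tr}\tau P$ with any fixed state $\tau$. Markov's inequality with $z=u/(1+u)$ then gives, for $u>0$ and real $M\ge m$,
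$$\Pr\Big(\sum_{j=1}^m\operatorname{tr}\tau P_j\ge(1+u)\frac Md\Big)\le e^{-M(u-\ln(1+u))}. \tag{3}$$

**Lemma B1.** *Fix $B\ge1$, $s\ge1$ and $\zeta\in(0,1)$, and let $d\le m\le Bd$. W.h.p., the operators $Q_S=\sum_{j\in S}P_j$, for $S\subseteq\{1,\dots,m\}$, all satisfy*
$$\|Q_S\|_\infty\le1+\zeta\quad\text{if }|S|\le s,\qquad\qquad \|Q_S\|_2\le|S|\sqrt{3B/s}\quad\text{if }|S|>s.$$

*Proof.* By a union bound, w.h.p. $\operatorname{tr}P_jP_k\le(\zeta/s)^2$ for all $j\ne k$. Gershgorin's theorem, applied to the Gram matrix of the unit vectors indexed by $S$, gives the first bound.

By Eq. (3) with $M=m$ and $u=1$, w.h.p. $\sum_k\operatorname{tr}P_jP_k\le1+2m/d\le3B$ for every $j$. Then $\|Q_S\|_2^2\le3B|S|$, which gives the second bound. ∎

### 2. Mixed states and POVMs

The matrix $W$ has density proportional to $e^{-\operatorname{tr}W}$ on the positive cone, so $\rho$ is uniform on the state space. Its mean purity is $2d/(d^2+1)$ [17]. Unitary invariance then gives
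$$\mathbb E\operatorname{tr}F\rho=\frac{\operatorname{tr}F}d,\qquad\operatorname{Var}(\operatorname{tr}F\rho)=\frac{\|\tilde F\|_2^2}{d(d^2+1)}. \tag{4}$$

Given $W+W'$, the matrix $W$ is uniform on the operator interval $[0,W+W']$. Thus $A=2E-\mathbb 1$ is uniform on the symmetric body $[-\mathbb 1,\mathbb 1]$. Its eigenvalues form the determinantal process of the first $d$ Legendre polynomials [18], whose recurrence coefficients are $a_k^2=k^2/(4k^2-1)$. Consequently
$$\mathbb E(\operatorname{tr}A)^2=a_d^2,\qquad\mathbb E\operatorname{tr}A^2=a_d^2+2\sum_{k=1}^{d-1}a_k^2=a_d^2+\frac{d(d-1)}{2d-1}.$$
So $\mathbb E\|\tilde A\|_2^2=2d(d^2-1)/(4d^2-1)$. For $\operatorname{tr}\sigma=1$, symmetry and unitary invariance give
$$\mathbb E\operatorname{tr}\sigma A=0,\qquad\operatorname{Var}(\operatorname{tr}\sigma A)=\frac{2d\|\tilde\sigma\|_2^2+1}{4d^2-1}. \tag{5}$$

## Appendix C: Proofs of the main statements

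Suppose that $n\ge d^2$ in the pure ensemble, and take a model at visibility $v$. Set $\xi_{\lambda j}=\operatorname{tr}\sigma_\lambda P_j$ and
$$F_S=\sum_\lambda F_\lambda\prod_{j\in S}\xi_{\lambda j}\prod_{j\notin S}(1-\xi_{\lambda j}).$$
Each $F_S$ is nonnegative on the sampled states. Since those states span the operator space, Eq. (2) gives $\sum_SF_S=\mathbb 1$ and $\sum_{S\ni j}F_S=\mathcal D_v(P_j)$. Therefore
$$\sum_S\operatorname{tr}F_S=d,\qquad\sum_S|S|\operatorname{tr}F_S=m,\qquad vm\le\sum_S\operatorname{tr}F_SQ_S. \tag{6}$$

### Proof of Theorem 1

*Upper bound on $v$.* Put $B=1+4/\varepsilon$ and $\zeta=\varepsilon/16$. Choose an integer $s$ with $\sqrt{6B/s}\le\zeta$, and then $\delta$ small enough for Lemma A3(b). For $n\ge Cd^2$, the states are w.h.p. $\delta$-representative, so Lemma A3 applies to every $F_S$.

Let $d\le m\le Bd$, and assume the event of Lemma B1. If $|S|\le s$, then $Q_S$ is positive and has rank at most $s$. So $\operatorname{tr}F_SQ_S$ is at most $\|Q_S\|_\infty$ times a sum of at most $s$ positive eigenvalues of $F_S$, and
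$$\operatorname{tr}F_SQ_S\le\frac{1+\zeta}{1-\zeta}\operatorname{tr}F_S\le(1+3\zeta)\operatorname{tr}F_S .$$
If $|S|>s$, then
$$\operatorname{tr}F_SQ_S\le\|F_S\|_2\|Q_S\|_2\le\zeta|S|\operatorname{tr}F_S .$$
All the traces $\operatorname{tr}F_S$ are nonnegative, so Eq. (6) yields $vm\le(1+3\zeta)d+\zeta m$. Hence
$$v\le d/m+\varepsilon/4 .$$
If $m>Bd$, keeping only $\lceil4d/\varepsilon\rceil$ measurements gives $v\le\varepsilon/2$. Since $(1+\varepsilon)^{-1}+\varepsilon/4<1$, this proves (b). It also proves the upper bound on $v$ in (c), which is trivial for $m<d$.

*Lower bound on $v$.* Let $m<d^2$, $b=(1-\eta)/d$ and $\alpha=\eta/(1-b)$. Use ontic states $\lambda=0,\dots,m$, with
$$F_j=\alpha P_j\quad(j\ge1),\qquad F_0=\mathbb 1-\alpha\sum_jP_j .$$
By linear independence there are unit-trace $\sigma_\lambda$ with $\operatorname{tr}\sigma_\lambda P_j$ equal to $1$ if $\lambda=j$ and to $b$ otherwise. Write $x_{ij}=\operatorname{tr}\rho_iP_j$. The model predicts
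$$\alpha x_{ij}+b(1-\alpha x_{ij})=\eta x_{ij}+(1-\eta)/d,$$
as Eq. (2) requires. It satisfies Eq. (1) provided $\alpha\sum_jx_{ij}\le1$ for all $i$.

For (a), take $\eta=\alpha=1$ and apply Eq. (3) with $M=(1-\varepsilon)d$ and $u=\varepsilon$.

For (c), the lower bound is trivial if $m>d/\varepsilon$. Otherwise assume $d\ge2/\varepsilon$, so that $m<d^2$. Take $M=\max\{m,d\}$, $u=\varepsilon/2$ and $\eta=(1-\varepsilon)d/M$. Outside the event in Eq. (3),
$$\alpha\sum_jx_{ij}\le\frac{(1-\varepsilon)(1+\varepsilon/2)}{1-1/d}\le1 .$$

In both cases each state violates the condition with probability at most $e^{-c'd}$, where $c'$ depends only on $\varepsilon$. A union bound over $n\le e^{c'd/2}$ states finishes the proof. ∎

### Proof of Theorem 2

We may take $n=\lceil(1+\varepsilon)d^2\rceil$. Lemma A1 is too weak at this sample size, so we replace it by a net argument of the kind used for Kashin's theorem [19].

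Let $Y_i(F)=d\operatorname{tr}F\rho_i$ and $L(F)=\frac1n\sum_i|Y_i(F)|$. Define a Euclidean norm by
$$\|F\|_*^2=\mathbb EY_1(F)^2=\tfrac d{d+1}\big[(\operatorname{tr}F)^2+\|F\|_2^2\big].$$
The functional $Y_i$ is isotropic for this norm, so its mean squared dual norm is $d^2$. By unitary invariance its dual norm is always $d$.

*Upper bound on $L$.* Symmetrization and contraction [20] give
$$\mathbb E\sup_{\|F\|_*=1}L(F)\le1+2d/\sqrt n\le3 .$$
The variable $Z=\frac nd\sup L$ is a supremum of sums of independent $[0,1]$-valued variables. It therefore obeys the self-bounding inequality [20]
$$\Pr(Z\ge\mathbb EZ+u)\le\exp\!\big[-u^2/(2\mathbb EZ+2u/3)\big].$$
Taking $u=n/d$ shows that $L\le4\|\cdot\|_*$ except with probability $e^{-d/7}$.

*Lower bound on $L$.* A log-concave $Y$ with $\mathbb EY^2=1$ satisfies $\Pr(|Y|\le u)\le C_0u$ for a universal $C_0\ge1$ [21]. For fixed $F$ with $\|F\|_*=1$ and any $h>0$, it follows that
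$$\Pr(L(F)\le2h)\le e^n\big(\mathbb Ee^{-|Y_1|/(2h)}\big)^n\le(2eC_0h)^n .$$
Choose $h\le1/(2eC_0)$ with $9(2eC_0)^{1+\varepsilon}h^\varepsilon\le1/e$. The unit sphere has an $(h/4)$-net with at most $(9/h)^{d^2}$ points. Except with probability $e^{-d^2}$, we have $L>2h$ on the whole net. Together with the upper bound, this gives $L\ge h\|\cdot\|_*$.

Let $\bar\rho=\frac1n\sum_i\rho_i$ and $K=2/h$. If $F$ is nonnegative on the sampled states, then $L(F)=d\operatorname{tr}F\bar\rho$. So w.h.p. all such $F$ obey
$$\|F\|_2\le Kd\operatorname{tr}F\bar\rho. \tag{7}$$

*Conclusion.* Keep $m=Bd$ measurements, where $B=\lceil(4K/\varepsilon)^2\rceil$. The numbers $w_S=\operatorname{tr}F_S\bar\rho$ form a probability distribution. By Eq. (3), w.h.p.
$$\sum_Sw_S|S|=\sum_j\operatorname{tr}[\bar\rho\,\mathcal D_v(P_j)]\le2B .$$
Lemma B1 with $s=3B^2$ and $\zeta=\frac12$ gives $\|Q_S\|_2\le\sqrt{2|S|}+|S|/\sqrt B$ for all $S$. Equations (6) and (7) and Jensen's inequality now yield
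$$vBd\le Kd\sum_Sw_S\|Q_S\|_2\le4Kd\sqrt B .$$
Hence $v\le4K/\sqrt B\le\varepsilon$. ∎

### Proof of Theorem 3

Keep $d^2+1$ states. Almost surely they obey exactly one linear relation up to scale, and all its coefficients are nonzero. Separating the signs and taking the trace, we can write it as
$$\sum_{i\in I}p_i\rho_i=\sum_{k\in I'}q_k\rho_k=:\tau,$$
where $I,I'$ partition the states and $p,q$ are probability vectors.

*(a)* This part is a quantitative version of the fact that linearly dependent pure states are nonclassical [7]. Put $\delta=\gamma/20$. Outside an event of probability $d^4\gamma^{d-1}+\Phi(m,\delta)$, all overlaps between distinct states are at most $1-\gamma$ and the $P_j$ are $\delta$-representative. For a model at visibility $v$, Lemma A3(a) and a direct calculation then give
$$\|\tilde\sigma_\lambda\|_2^2\le(1+\tfrac\gamma2)(1-\tfrac1d),\qquad\|\tilde\rho_i+\tilde\rho_k\|_2^2\le4(1-\tfrac\gamma2)(1-\tfrac1d).$$

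The weights $w_\lambda=\operatorname{tr}F_\lambda\tau$ form a probability distribution. If $w_\lambda=0$, then $F_\lambda$ vanishes on all the retained states and can be dropped. Otherwise, both
$$p_{i|\lambda}=p_i\operatorname{tr}(F_\lambda\rho_i)/w_\lambda\quad\text{and}\quad q_{k|\lambda}=q_k\operatorname{tr}(F_\lambda\rho_k)/w_\lambda$$
are probability vectors.

The effects span the operator space, so $\sum_\lambda\operatorname{tr}(F_\lambda\rho_i)\sigma_\lambda=\mathcal D_v(\rho_i)$ for every state. Take the inner product with $p_i\tilde\rho_i$ on $I$ and with $q_k\tilde\rho_k$ on $I'$, and add:
$$2v(1-\tfrac1d)=\sum_\lambda w_\lambda\sum_{i,k}p_{i|\lambda}\,q_{k|\lambda}\operatorname{tr}[\tilde\sigma_\lambda(\tilde\rho_i+\tilde\rho_k)]\le2(1-\tfrac1d)\sqrt{1-\gamma^2/4}.$$
Thus $r\ge\gamma^2/8$.

*(b)* Let $\theta=1/(2\sqrt d)$. Except with probability $Ce^{-c\sqrt d}$, all overlaps between distinct states, and all $x_{ij}=\operatorname{tr}\rho_iP_j$, are at most $\theta$. The first of these conditions implies
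$$\operatorname{tr}\tau^2=\sum_{i,k}p_iq_k\operatorname{tr}\rho_i\rho_k\le\theta .$$

Fix such states, and let $\tau_\ell$ be the eigenvalues of $\tau$. Then $\operatorname{tr}\tau P_j$ is distributed as $\sum_\ell\tau_\ell Z_\ell/\sum_\ell Z_\ell$. Since $\mathbb Ee^{-u\sum\tau_\ell Z_\ell}\le e^{-u+u^2\theta/2}$, the choice $u=1/(2\theta)$ gives
$$\Pr\Big(\sum_\ell\tau_\ell Z_\ell\le\tfrac12\Big)\le e^{-1/(8\theta)} .$$
Also $\Pr(\sum_\ell Z_\ell\ge2d)\le(2/e)^d$. So, except with probability $Ce^{-c\sqrt d}$, we have $\operatorname{tr}\tau P_j\ge1/(4d)=\theta^2$ for all $j$.

On the ontic space $I\times I'$, define
$$\mu_i(i',k)=\delta_{ii'}q_k,\qquad\mu_k(i,k')=p_i\delta_{kk'},\qquad\xi_j(i,k)=\frac{x_{ij}x_{kj}}{\operatorname{tr}\tau P_j}\in[0,1].$$
These reproduce the statistics, since $\sum_kq_k\xi_j(i,k)=x_{ij}$ and $\sum_ip_i\xi_j(i,k)=x_{kj}$. They respect the only relation among the states, since $\sum_ip_i\mu_i=\sum_kq_k\mu_k$. The operators $\mathbb 1,P_1,\dots,P_m$ are linearly independent. Both assignments therefore extend linearly to a model at visibility $1$. ∎

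### Proof of Proposition 4

We quantify the small-simplex argument used in Ref. [6] to show $t<1$. Let $a=1/(2md)$. With probability at least $1-mda=\frac12$, all $\operatorname{tr}\rho_1P_j$ lie in $[a,1-a]$. Then every unit-trace Hermitian $\sigma$ with $\|\sigma-\rho_1\|_2\le a$ satisfies the conditions on $\sigma_\lambda$ in Eq. (1).

A regular simplex inscribed in this ball contains the concentric ball of radius $a/d^2$. Each further state falls in the smaller ball independently, with probability $(a^2/(2d^4))^{d-1}$. If all do, the vertices of the simplex and its barycentric coordinates form a model at visibility $1$. ∎

### Proof of Theorem 5

*(a)* When the states and the effects both span the operator space, Eq. (2) reads $\mathcal D_v=\sum_\lambda\sigma_\lambda\operatorname{tr}(F_\lambda\,\cdot\,)$. In particular $\sum_\lambda F_\lambda=\mathbb 1$. Taking the trace of this map on the traceless subspace gives
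$$v(d^2-1)=\sum_\lambda\operatorname{tr}\tilde F_\lambda\tilde\sigma_\lambda\le\sum_\lambda\|\tilde F_\lambda\|_2\|\tilde\sigma_\lambda\|_2,\qquad\sum_\lambda\operatorname{tr}F_\lambda=d. \tag{8}$$

By Lemma A1, both samples are $\delta$-representative with the stated probability, where $\delta=\frac1{500}$. Lemma A2 with $D=d^2-1$ and Eq. (4) give $\operatorname{tr}F_\lambda\ge0$ and
$$\|\tilde F_\lambda\|_2^2\le1.02\,d(d^2-1)(\operatorname{tr}F_\lambda/d)^2 .$$
Apply the symmetric case of Lemma A2 to $Y=2\operatorname{tr}\sigma_\lambda E=1+\operatorname{tr}\sigma_\lambda A$. With Eq. (5), this gives $\|\tilde\sigma_\lambda\|_2^2\le1.03\cdot2d/3$. By Eq. (8),
$$v^2\le1.02\cdot1.03\cdot\frac23\cdot\frac{d^2}{d^2-1}<0.94<0.97^2 .$$

*(b)* Let $A_j=2E_j-\mathbb 1$ and $y_i=(\operatorname{tr}\rho_iA_j)_j\in\mathbb R^m$. We first construct a model at visibility $1$ whenever $m<d^2$ and
$$\max_i\|y_i\|^2\le\frac1{8\ln(6nm)}. \tag{9}$$

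Let $\nu$ be the uniform distribution on those $z\in\{\pm1\}^m$ with $|z\cdot y_i|\le\frac12$ for all $i$. By Hoeffding's inequality, the excluded fraction of the cube is $p\le1/(3m)$. The distribution $\nu$ has mean zero. Its covariance matrix $\Gamma$ has unit diagonal and off-diagonal entries of modulus at most $p/(1-p)\le1/(2m)$. Hence $\|\Gamma^{-1}z\|_\infty\le2$.

Choose $F_z$ and, by linear independence, unit-trace $\sigma_z$ such that
$$F_z=\nu(z)\Big(\mathbb 1+2\sum_jz_jA_j\Big),\qquad\operatorname{tr}\sigma_zA_j=\tfrac12(\Gamma^{-1}z)_j .$$
These satisfy Eq. (1). They satisfy Eq. (2) because $\mathbb E_\nu z=0$ and $\mathbb E_\nu[(1+2z\cdot y_i)\tfrac12\Gamma^{-1}z]=y_i$.

It remains to check Eq. (9). W.h.p. a Ginibre matrix has $\|G\|_\infty^2\le Cd$ and $\|G\|_2^2\ge d^2/2$, so w.h.p. all $n\le d^k$ states have purity at most $C/d$. Fix such states. By Eq. (5), the entries of each $y_i$ are independent, centered and log-concave, with variance at most $V=C_1/d^2$ for a universal $C_1$. Their exponential tails give $y_{ij}^2\le Vd$ for all $i,j$, except with probability $Ce^{-c\sqrt d}$.

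Let $M=c_1d^2/\ln d\ge m$. The variables $\min\{1,y_{ij}^2/(Vd)\}$ lie in $[0,1]$, and their sum over $j$ has mean at most $M/d$. By the Chernoff bound, this sum exceeds $2M/d$ with probability at most $e^{-M/(3d)}$. So, except with probability $Ce^{-c\sqrt d}$,
$$\max_i\|y_i\|^2\le2VM=2C_1c_1/\ln d .$$
Since $\ln(6nm)\le(k+5)\ln d$, Eq. (9) holds when $c_1$ is small enough in terms of $k$. ∎

### Proof of Theorem 6

The channel $\mathcal D_{1/(d+1)}$ has a measure-and-prepare form, which is a model for every scenario [14]. This gives the lower bound.

For the upper bound, both samples are $\delta$-representative with the stated probability, by Lemma A1. Apply Lemma A3(a) to $F_\lambda$ and to $\sigma_\lambda$ in Eq. (8):
$$v(d^2-1)\le(1+10\delta)\big(1-\tfrac1d\big)\sum_\lambda\operatorname{tr}F_\lambda=(1+10\delta)(d-1).$$
Dividing by $d^2-1$ completes the proof. ∎
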